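\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\allowdisplaybreaks
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\rb}{\bar\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\hel}{\mathsf h}
\newcommand{\Q}{\mathcal Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title[Exact rate in the moderate regime]{The exact rate of strong propagation of chaos for a moderately interacting particle system on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider $N$ Brownian particles on $\R^d$ which repel each other through a mollified Dirac potential of range $N^{-\beta/d}$. For every $d\ge1$, every $\beta\in(0,1)$ and all $1\le k\le N$, we show that the $L^\infty(0,T;L^1)$-distance between the law of $k$ particles and the tensorised solution of the viscous porous medium equation is bounded above and below by constant multiples of
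$\min\{1,\sqrt k\,N^{-\min\{2\beta/d,\,1-\beta\}}+kN^{-1+\beta/2}\}$.
The initial density is smooth, but it may vanish and needs no finite moment. This extends a theorem of Chen, Holzinger and Huo from $\beta<d/(2d+4)$ to all algebraic moderate scalings, with the optimal dependence on both $N$ and $k$.
\end{abstract}
\maketitle

\section{Introduction}

This article determines how fast the solution of the viscous porous medium equation
\begin{equation}\label{pme}
\partial_t\rb=\tfrac12\diver\big((1+\rb)\nabla\rb\big)\quad\text{in }(0,T)\times\R^d,\qquad \rb(0)=\rho_0,
\end{equation}
is approximated by the particle system
\begin{equation}\label{sde}
dX_i=-\frac1{2N}\sum_{j\ne i}\nabla V^\eta(X_i-X_j)\,dt+dB_i,\qquad X_i(0)=\xi_i,\quad i=1,\dots,N.
\end{equation}
Here the $B_i$ are independent Brownian motions, and the $\xi_i$ are i.i.d.\ with density $\rho_0$ and independent of the $B_i$. The potential is built from a mollifier $W$:
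\[
V=W*W,\qquad V^\eta(x)=\eta^{-d}V(x/\eta),\qquad \eta=N^{-\beta/d}.
\]
A particle interacts with about
\[
M:=N\eta^d=N^{1-\beta}
\]
neighbours. The interaction is moderate when $1\ll M\ll N$, that is, for $0<\beta<1$.

\subsection{State of the art}
Oelschl\"ager proved convergence of the empirical measure of \eqref{sde} for $\beta<d/(d+2)$ in \cite{O85}, and studied its fluctuations for smaller $\beta$ in \cite{O87}. At $\beta=1$ the limit equation depends on the shape of $V$, see \cite{Va,BL}.

Chen, Holzinger and Huo \cite{CHH} combined the estimates of \cite{O87} with the relative entropy method of \cite{JW,BJW}. For $\beta<d/(2d+4)$ and $0<\eps<\frac14-\frac{\beta(d+2)}{2d}$ they showed that the law $\rho_{N,k}$ of $k$ particles satisfies
\begin{equation}\label{old}
\sup_{t\le T}\|\rho_{N,k}-\rb^{\otimes k}\|_{L^1}\le C\sqrt k\,N^{-\min\{1/4+\eps,\,2\beta/d\}}.
\end{equation}
Related estimates for other convolution kernels are in \cite{NP}.

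The whole moderate regime was reached recently by Kim and Park \cite{KP}, who also treat other nonlinearities and vanishing viscosity. They work with compactly supported $W$. For positive $\rho_0$ with finite second moment and entropy and with $\nabla\log\rho_0\in C^{1,\alpha}$, they bound the relative entropy per particle by $C(\eta+M^{-1/2})$. This gives the bound $C\sqrt k(\eta^{1/2}+M^{-1/4})$ for the left-hand side of \eqref{old}.

For potentials that do not depend on $N$, Lacker \cite{La} showed that marginals converge faster than the entropy per particle predicts; see \cite{Wa} for singular kernels. These arguments use the BBGKY hierarchy, and the norms of the force that they require diverge for \eqref{sde}. The absence of an extension to moderate interaction is pointed out in \cite{CHH}.

\subsection{Aim and structure of the article}
We find the exact order of the left-hand side of \eqref{old}, for all $\beta\in(0,1)$ and all $k$, without adding a hypothesis to those of \cite{CHH}. For fixed $k$, the exponent is four times the one that follows from \cite{KP}.

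Section \ref{sec:main} states the result and explains the method. Section \ref{sec:pde} treats the intermediate nonlocal equation and its linearisation. Section \ref{sec:emp} contains the estimates for the empirical measure. The upper bound is proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}. The appendix collects inequalities for the Hellinger distance.

\section{Main result and ideas}\label{sec:main}

Let $\rho_N(t)$ be the joint density of the solution to \eqref{sde}, so that $\rho_{N,k}(t)$ is its $k$-th marginal.

\begin{assumption}\label{assW}
We have $0<\beta<1$, and $W$ is a non-negative radial Schwartz function with integral one.
\end{assumption}

\begin{assumption}\label{assrho}
The probability density $\rho_0$ and all its derivatives belong to $L^1(\R^d)\cap L^\infty(\R^d)$.
\end{assumption}

Assumption \ref{assrho} is the one made in \cite{CHH}. The conditions imposed there on the Fourier transform of $W$ imply that $W$ is a Schwartz function.

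\begin{theorem}[Exact rate of propagation of chaos in $L^1$]\label{main}
Let Assumptions \ref{assW} and \ref{assrho} hold, let $T>0$, and put
\[
\eps_k:=\sqrt k\Big(\eta^2+\frac1M\Big)+\frac k{\sqrt{NM}}.
\]
There are $c,C,N_0>0$, depending only on $d,\beta,W,\rho_0,T$, such that for all $N\ge N_0$ and $1\le k\le N$,
\[
c\min\{1,\eps_k\}\le\sup_{0\le t\le T}\|\rho_{N,k}(t)-\rb(t)^{\otimes k}\|_{L^1(\R^{dk})}\le C\min\{1,\eps_k\}.
\]
\end{theorem}

\subsection{Discussion of the convergence rate}
The term $\eta^2$ is the mollification error. The term $1/M$ is a correction to the pressure caused by correlations between neighbours. The last term appears because a large sample of particles detects these correlations directly.

For fixed $k$ the rate is $N^{-\min\{2\beta/d,1-\beta\}}$. The best scaling is $\beta=d/(d+2)$, with exponent $2/(d+2)$. For comparison, the supremum of the exponents in \eqref{old} is $1/(d+2)$ if $d\ge2$ and $2/7$ if $d=1$. Since $k/\sqrt{NM}\le\sqrt{k/M}$, the theorem implies \eqref{old} for every $k$. It also gives the size of chaos: the distance tends to zero if and only if
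\[
k=o\big(N^{\min\{4\beta/d,\;2-2\beta,\;1-\beta/2\}}\big).
\]

\begin{remark}[Scope]
As in \cite{CHH}, the scaling is algebraic. Our proof does not cover sequences along which $M$ or $1/\eta$ grows more slowly than every power of $N$; for those, \cite{KP} gives convergence. The upper bound is proved in the Hellinger distance. We do not claim the corresponding bound for the relative entropy of the marginals.
\end{remark}

\subsection{Main idea of the proof of Theorem \ref{main}}
From now on we replace $t$ by $2t$. Since $\nabla V(0)=0$, the particle system and the intermediate nonlocal equation become
\begin{gather}
dX_i=-\nabla V^\eta*\mu_t(X_i)\,dt+\sqrt2\,dB_i,\qquad \mu_t=\frac1N\sum_i\delta_{X_i(t)},\notag\\
\partial_t\rho=\Delta\rho+\diver(\rho\nabla V^\eta*\rho),\qquad\rho(0)=\rho_0.\label{nonlocal}
\end{gather}
Put $\nu_t=\mu_t-\rho_t$ and $\Phi_t=V^\eta*\nu_t$, and define
\begin{gather*}
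\mathcal L^0_s\phi=\Delta\phi-(\nabla V^\eta*\rho_s)\cdot\nabla\phi,\qquad
\mathcal L_s\phi=\mathcal L_s^0\phi+V^\eta*\diver(\rho_s\nabla\phi),\\
\Q_s(\phi)=\la\nu_s,\nabla\phi\cdot\nabla\Phi_s\ra
=\frac12\iint(\nabla\phi(x)-\nabla\phi(y))\cdot\nabla V^\eta(x-y)\,\nu_s(dx)\nu_s(dy).
\end{gather*}
It\^o's formula reads
\begin{equation}\label{ito}
d\la\nu_s,\phi_s\ra=\la\nu_s,(\partial_s+\mathcal L_s)\phi_s\ra\,ds-\Q_s(\phi_s)\,ds+\frac{\sqrt2}N\sum_i\nabla\phi_s(X_i)\cdot dB_i.
\end{equation}
We write $H$ for the non-normalised relative entropy, $I(\cdot\,;\cdot)$ for mutual information, and $\hel(p,q)=\|\sqrt p-\sqrt q\|_{L^2}$ for the Hellinger distance.

The entropy estimate in \cite{CHH} involves the square of the force fluctuation $\nabla\Phi$. Its natural size is $(M\eta^2)^{-1}$, which diverges for $\beta>d/(d+2)$. We never square this force. The upper bound has four steps.

\begin{enumerate}
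\item By the symmetric form of $\Q$, the equation for $\nu$ is a quadratic perturbation of a uniformly parabolic equation. A bootstrap shows that $\nu$ has size $M^{-1/2}$ at scale $\eta$, up to small powers of $N$ (Lemma \ref{apriori}).
\item We compute the pair correlations to leading order, also after conditioning on an arbitrary random variable $U$ (Lemma \ref{pair}). It follows that the conditional one-particle law has mean squared Hellinger distance at most $C(M^{-2}+I/N)$ from $\rho_t$, where $I$ is the information that $U$ carries about the system (Lemma \ref{stab}).
\item The modulated free energy bounds the entropy per particle by $C/M$ (Lemma \ref{global}). Hence $j$ particles carry information at most $Cj/M$ about a disjoint half of the system.
\item We apply the second step to a suitable copy of these $j$ particles and sum over $j<k$.
\end{enumerate}
For the lower bound we test against a linear and a quadratic statistic.

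Several ingredients are borrowed. The passage through \eqref{nonlocal} follows \cite{CHH}. The modulated free energy is due to Bresch, Jabin and Wang \cite{BJW}, and is used for moderate interaction in \cite{KP}. Estimating the law of one particle given several others is central in \cite{La}. Conditioning is turned into a drift by F\"ollmer's theorem \cite{Fo,Le}. Our ansatz for the pair correlations is the Debye--H\"uckel approximation, known for Kac potentials in equilibrium \cite{LSB}. The symmetrisation of $\Q$ and duality with the linearised equation are standard.

\subsection*{Conventions}
Throughout, $N$ is large. Constants may depend on the data, and on the multi-indices and exponents in the estimate concerned. We write $a\prec b$ if $a\le C_\delta N^\delta b$ for every $\delta>0$. For random quantities, this is required outside an event of probability $O(N^{-A})$ for every $A$. Whenever times $s<t$ are given,
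\[
r=\sqrt{t-s},\qquad R=r+\eta.
\]
Finally, $\la x\ra=(1+|x|^2)^{1/2}$, $\omega^m_L(x)=L^{-d}\la x/L\ra^{-m}$ and $\omega_L=\omega_L^{d+1}$.

\section{Intermediate nonlocal problem and its linearisation}\label{sec:pde}

We use the following known result.

\begin{lemma}[{\cite[Lemma 1]{O87}, \cite[Section 3]{CHH}}]\label{pde}
Equations \eqref{pme} and \eqref{nonlocal} have unique smooth solutions. For every $m$ they are bounded in $L^\infty(0,T;H^m)$ uniformly in $N$, and
\[
\sup_{t\le T}\|\rho_t-\rb_t\|_{H^m}\le C\eta^2,\qquad\sup_{t\le T}H(\rho_t|\rb_t)\le C\eta^4.
\]
\end{lemma}

The proof in \cite{CHH} uses only the sign, the symmetry and the moments of $W$, so it applies under Assumption \ref{assW}. For each $m$ it excludes finitely many $N$, and these are covered by linear parabolic theory.

Let $P_{s,t}$ and $S_{s,t}$ be the backward solution operators of $\partial_s+\mathcal L_s^0$ and $\partial_s+\mathcal L_s$. Let $p_{s,t}(x,z)$ be the kernel of $P_{s,t}$, so that $\rho_t(z)=\int\rho_s(x)p_{s,t}(x,z)\,dx$. Let $\mathsf p_t$ be the kernel of $e^{t\Delta}$, and let $\mathcal I(q)=\int|\nabla q|^2/q$.

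A \emph{bump of width $L$ at $z$} is a function $L^{-d}F((\cdot-z)/L)$, where $F$ stays in a bounded subset of the Schwartz space as all parameters vary. Its convolution with $V^\eta$ is a bump of width $L+\eta$.

\begin{lemma}[Propagators]\label{prop}
Let $0\le s<t\le T$.
\begin{enumerate}
\item[(i)] We have $p_{s,t}(x,z)=\mathsf p_{t-s}(x-z)\,\mathsf m(x,z)$, where $c\le \mathsf m\le C$ and all spatial derivatives of $\mathsf m$ are bounded. If $q_0$ is a probability density and $q_t=\int q_0(x)p_{0,t}(x,\cdot)\,dx$, then $\mathcal I(q_t)\le C(1+\mathcal I(q_0))$. Moreover $\mathcal I(\rho_s)\le C$ on $[0,T]$.
\item[(ii)] If $f$ is a bump of width $\ell\in[\eta,C]$ at $z$ and $|\alpha|\le1$, then $(r+\ell)^{|\alpha|}S_{s,t}\partial^\alpha f$ is a bump of width $r+\ell$ at $z$.
\item[(iii)] Suppose that $|\partial^\alpha b_\tau|\le C(t-\tau)^{-|\alpha|/2}$ for all $\alpha$. Then for bounded $\psi$,
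\begin{equation}\label{corr}
\int_s^tS_{s,\tau}\big[V^\eta*\diver(b_\tau\rho_\tau\nabla P_{\tau,t}\psi)\big]\,d\tau=\int e(\cdot,z)\,\rho_t(z)^{1/2}\psi(z)\,dz,
\end{equation}
where $e(\cdot,z)$ is a bump of width $R$ at $z$. For $b=1$, the left-hand side is $(S_{s,t}-P_{s,t})\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $v=V^\eta*\rho$. Conjugation by $e^{v/2}$ and the Feynman--Kac formula give
\[
\mathsf m(x,z)=e^{(v_s(x)-v_t(z))/2}\,\E\exp\int_s^t\big(\tfrac12\partial_\tau v+\tfrac12\Delta v-\tfrac14|\nabla v|^2\big)(\tau,Y_\tau)\,d\tau,
\]
where $Y$ is a Brownian bridge from $x$ to $z$. The bridge is affine in $(x,z)$, so the bounds on $\mathsf m$ follow from Lemma \ref{pde}. An integration by parts gives $|\nabla q_t|\le C\mathsf p_t*(q_0+|\nabla q_0|)$, while $q_t\ge c\,\mathsf p_t*q_0$. The bound on $\mathcal I(q_t)$ follows by Cauchy--Schwarz.

Taylor's formula and $\rho_0\ge0$ give $|\nabla\rho_0(x)|^2\le C\rho_0(x)\big(\rho_0(x)+\sup_{B(x,1)}|D^2\rho_0|\big)$. Hence $\mathcal I(\rho_0)\le C\|\rho_0\|_{W^{d+3,1}}$.

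(ii) Centre at $z$, rescale parabolically by $r+\ell$, and reverse time. The equation becomes
\[
\partial_\tau\phi=\Delta\phi+V^{\eta'}*\diver(a\nabla\phi)+a'\cdot\nabla\phi
\]
on an interval of length $r^2/(r+\ell)^2$. Here $\eta'\le1$, $a\ge0$, and $a,a'$ are bounded with all derivatives.

The symbols $\widehat V(\eta'\xi)$ form a bounded subset of $S^0_{1,0}$, and $\widehat V=\widehat W^2\ge0$. So the operators on the right form a bounded family of order two. Up to order one their symbol is $-|\xi|^2(1+a\widehat V(\eta'\xi))\le-|\xi|^2$. The commutator with $x^\alpha$ is a sum of operators of order at most one applied to $x^{\alpha'}\phi$, $|\alpha'|<|\alpha|$. By G{\aa}rding's inequality \cite{Ta}, the energies $E_{m,\sigma}=\sum_{|\alpha'|\le m}\|x^{\alpha'}\phi\|^2_{H^\sigma}$ satisfy
\begin{equation}\label{garding}
\frac d{d\tau}E_{m,\sigma}+cE_{m,\sigma+1}\le CE_{m,\sigma}\qquad(m\ge0,\ \sigma\in\mathbb Z).
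\end{equation}
If $r\le\ell$, all $E_{m,\sigma}$ are bounded initially, and they stay bounded. If $r>\ell$, all $E_{m,-d-1}$ are bounded initially and the interval has length at least $1/4$. Iterating \eqref{garding} then bounds every $E_{m,\sigma}$ at the final time.

(iii) On a bounded subset of the Schwartz space, every seminorm of $F$ is at most $C\|F\|_1^{1/2}$. Indeed, $|\widehat F|\le\|F\|_1^{3/4}|\widehat F|^{1/4}$ gives $\|\partial^\alpha F\|_\infty\le C\|F\|_1^{3/4}$, and we interpolate with the decay of $\partial^\alpha F$.

Let $L=\sqrt{t-\tau}$. By (i), $\rho_\tau p_{\tau,t}(\cdot,z)$ is a non-negative bump of width $L$ with integral $\rho_t(z)$. It is therefore $\rho_t(z)^{1/2}$ times a bump. Multiplication by $b_\tau$ and by $L\nabla_x\log p_{\tau,t}$ preserves bumps of width $L$ at $z$. Thus $V^\eta*(b_\tau\rho_\tau\nabla_xp_{\tau,t}(\cdot,z))$ is $L^{-1}\rho_t(z)^{1/2}$ times a bump of width $L+\eta$. Now apply (ii). The resulting width $\sqrt{\tau-s}+L+\eta$ is comparable to $R$, and $\int_s^t(LR)^{-1}d\tau=2r/R\le2$. The last assertion is Duhamel's formula.
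\end{proof}

The factor $\rho_t^{1/2}$ in \eqref{corr} is what allows $\rho_0$ to vanish. Let $\varphi^1$ denote the function in \eqref{corr}. By Cauchy--Schwarz,
\begin{equation}\label{grad}
|\partial^\alpha P_{s,t}\psi|^2\le Cr^{-2|\alpha|}P_{s,t}(\psi^2),\qquad|\partial^\alpha\varphi^1|^2\le CR^{-2|\alpha|}\omega_R*(\rho_t\psi^2).
\end{equation}
We therefore put $\mathcal P_{s,t}f=P_{s,t}f+\omega_R*(\rho_tf)$. Then $1\le\mathcal P_{s,t}1\le C$, and
\begin{equation}\label{mass}
\la\rho_s,\mathcal P_{s,t}f\ra\le C\la\rho_t,f\ra\qquad(f\ge0).
\end{equation}

We say that a kernel $K(x,y)$ has \emph{amplitude} $G\ge0$ if $K(x,\cdot)$ is $G(x)$ times a bump of width $\eta$ at $x$. For such a kernel put
\[
K_s=(S_{s,t}\otimes S_{s,t})K,\qquad G_s=(\mathcal P_{s,t}G^2)^{1/2}.
\]
By (ii), applying $S_{s,t}$ in $y$ gives $G(x)$ times a bump of width $R$ at $x$. We then apply $S_{s,t}$ in $x$, using (i), (iii) and Cauchy--Schwarz. This yields, for all $\alpha,\alpha',m$,
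\begin{equation}\label{Ks}
|\partial_x^\alpha\partial_y^{\alpha'}K_s(x,y)|\le C\,G_s(x)\,r^{-|\alpha|}R^{-|\alpha'|}\,\omega_R^m(x-y).
\end{equation}

The next lemma moves such bounds between nearby points.

\begin{lemma}\label{taylor}
Fix $\delta,A>0$, and let $G>0$ satisfy $G(y)\le N^AG(x)\la x-y\ra^A$ for all $x,y$.
\begin{enumerate}
\item[(i)] Suppose that $|\partial^\alpha f|\le CL^{-|\alpha|}G$ for all $\alpha$, and that $\ell\le\min\{1,N^{-\delta}L\}$. Then, with $m=m(\delta,A)$,
\[
|\partial^\alpha f(y)|\le CL^{-|\alpha|}G(x)\la(x-y)/\ell\ra^m.
\]
\item[(ii)] Suppose that $|\partial^\alpha\phi|\le CL^{-|\alpha|}G$ for $|\alpha|\ge1$. Then there is a kernel $K^\phi$ with the same symmetric part as $\nabla\phi(x)\cdot\nabla V^\eta(x-y)$ such that, for all $\alpha,\alpha',m$,
\[
|\partial_x^\alpha\partial_y^{\alpha'}K^\phi(x,y)|\le\frac{CN^\delta}{L(L+\eta)}\,G(x)\,(L\wedge\eta)^{-|\alpha|}\eta^{-|\alpha'|}\omega^m_\eta(x-y).
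\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), expand $\partial^\alpha f$ at $x$ to an order $m'\ge A/\delta$. In the remainder, the factor $(\ell/L)^{m'}$ compensates $N^A$. For (ii), take the kernel itself if $L\le N^\delta\eta$. Otherwise take its symmetric part, and apply (i) with $\ell=\eta$ to $L^2D^2\phi$.
\end{proof}

\section{Estimates for the empirical measure}\label{sec:emp}

\subsection{Size of the fluctuations}
For a signed measure $\nu$ define
\[
[\nu]_\ell(z)=\sup\big\{\ell^{-d}|\la\nu,F((\cdot-z)/\ell)\ra|:\ F\in C_c^\infty(B(0,1)),\ \|F\|_{C^{d+2}}\le1\big\}.
\]
Clearly $[\nu]_\ell(z)\le\ell^{-d}|\nu|(B(z,\ell))$. A continuous partition of unity gives
\begin{equation}\label{loc}
|\la\nu,f\ra|\le C\int[\nu]_\ell(z)\max_{|\alpha|\le d+2}\,\sup_{B(z,\ell)}\ell^{|\alpha|}|\partial^\alpha f|\,dz.
\end{equation}
In particular $[\nu]_\ell(z)$ is bounded by a multiple of its average over $B(z,2\ell)$. Hence
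\begin{equation}\label{bern}
\|[\nu]_\ell\|_\infty\le C\ell^{-d/m}\|[\nu]_\ell\|_m\qquad(m\ge1).
\end{equation}
If $\phi$ is a bump of width $L\ge\eta\ge\ell$ at $z$, then \eqref{loc}, applied in both variables to the symmetric form of $\Q_s$, gives
\begin{equation}\label{Qbump}
|\Q_s(\phi)|\le CL^{-2}\,\omega_L*\big(n\,(\omega_\eta*n)\big)(z),\qquad n=[\nu_s]_\ell.
\end{equation}

\begin{lemma}\label{apriori}
Let $\ell=N^{-b/d}$ with $\beta\le b<1$, and let $\lambda=(N\ell^d)^{-1/2}$. Then, with constants independent of $t\le T$,
\[
y_t:=\|[\nu_t]_\ell\|_2+\|[\nu_t]_\ell\|_\infty\prec\lambda.
\]
The same holds for the partial sums $\nu^{(i)}=N^{-1}\sum_{j<i}(\delta_{\xi_j}-\rho_0)$ in place of $\nu_t$.
\end{lemma}

\begin{proof}
Fix $t$. Define a random signed measure $a_t$ by $\la a_t,\psi\ra=\la\nu_t,\psi\ra+\int_0^t\Q_s(\phi_s)\,ds$, where $\phi_s=S_{s,t}\psi$. This makes sense because $\|\nabla\phi_s\|_\infty\le C\|\psi\|_\infty/r$. By \eqref{ito},
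\begin{equation}\label{lin}
\la a_t,\psi\ra=\la\nu_0,\phi_0\ra+\frac{\sqrt2}N\sum_i\int_0^t\nabla\phi_s(X_i)\cdot dB_i.
\end{equation}

Take $\psi=\ell^{-d}F((\cdot-z)/\ell)$ with $F$ supported in $B(0,2)$, and put $\varpi_s=\omega_{r+\ell}+\omega_R$. By Lemma \ref{prop}, $\phi_s-P_{s,t}\psi$ is $\|F\|_\infty$ times a bump of width $R$ at $z$. Also
\[
|\partial^\alpha P_{s,t}\psi|\le C\|F\|_{C^{|\alpha|}}(r+\ell)^{-|\alpha|}\omega_{r+\ell}(\cdot-z),
\]
and each further derivative costs a factor $C/r$ and no regularity of $F$. In particular
\begin{equation}\label{phis}
|\phi_s|+(r+\ell)|\nabla\phi_s|\le C\|F\|_{C^1}\varpi_s(\cdot-z).
\end{equation}

Let $\|F\|_{C^{d+2}}\le1$ and $n=[\nu_s]_\ell$. We claim that $|\Q_s(\phi_s)|\le C(rR)^{-1}\varpi_s*(n\,(\omega_\eta*n))(z)$. This follows from \eqref{Qbump}, except for the part $P_{s,t}\psi$ when $r<\eta$. For that part, apply \eqref{loc} to $\nabla P_{s,t}\psi\cdot\nabla\Phi_s$ and use $|\partial^\alpha\Phi_s|\le C\eta^{-|\alpha|}\omega_\eta*n$. Young's inequality now gives
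\begin{equation}\label{boot}
y_t\le Z_t+C\int_0^t\frac{y_s^2}{rR}\,ds,\qquad Z_t:=\|[a_t]_\ell\|_2+\|[a_t]_\ell\|_\infty.
\end{equation}

Take $\delta>0$ small and $q>4$ large, so that $N^{2\delta}\lambda\ell^{-4/q}\le1$. Let $\tau$ be the first time at which $\int_0^\tau y_s^q\,ds=(N^\delta\lambda)^q$. By H\"older's inequality,
\begin{equation}\label{stop}
\int_0^{t\wedge\tau}\frac{y_s^2}{rR}\,ds\le C\lambda,\qquad\int_0^{t\wedge\tau}\frac{1+y_s}{(r+\ell)^2}\,ds\le C\log N.
\end{equation}
By \eqref{phis}, the stochastic integral in \eqref{lin}, stopped at $\tau$, has quadratic variation at most
\[
C\|F\|_{C^1}^2\lambda^2\int_0^{t\wedge\tau}\frac{\varpi_s*\mu_s(z)}{(r+\ell)^2}\,ds.
\]
Since $\|\varpi_s*\mu_s\|_\infty\le C(1+y_s)$, both the supremum and the integral in $z$ of this expression are at most $C\|F\|^2_{C^1}\lambda^2\log N$.

We apply the Burkholder--Davis--Gundy inequality pointwise in $z$, and also in the Hilbert space $L^2(dz)$. To the independent sum $\la\nu_0,\phi_0\ra$ we apply Rosenthal's inequality in the same two ways, using \eqref{phis} and $\varpi_0\le C\ell^{-d}$. For $m\ge2$, we find that the $L^2(dz)$ and $L^m(dz)$ norms of $1_{t\le\tau}\la a_t,\psi\ra$ are bounded in $L^m(\Omega)$ by $C\|F\|_{C^1}\lambda\sqrt{\log N}$.

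Every $F$ in the definition of $[\,\cdot\,]_\ell$ is a Fourier series $\sum_{j\in\mathbb Z^d}c_j\chi(x)e^{\mathrm ij\cdot x}$, with a fixed cut-off $\chi$ and $|c_j|\le C\la j\ra^{-d-2}$. Summing over $j$ and using \eqref{bern}, we get $\|1_{t\le\tau}Z_t\|_{L^m(\Omega)}\le C\ell^{-d/m}\lambda\sqrt{\log N}$. By \eqref{boot} and \eqref{stop},
\[
\sup_{t\le T}\|1_{t\le\tau}\,y_t\|_{L^m(\Omega)}\le CN^{\delta/2}\lambda\qquad\text{for all large }m.
\]
Markov's inequality gives first $\mathbb P(\tau\le T)\le CN^{-m\delta/2}$ and then the claim. For the partial sums, only the estimate of the independent sum is needed.
\end{proof}

\subsection{Conditioning}\label{sec:cond}
Let $U$ be a Euclidean random variable, possibly on an extension of the probability space, with $I(U;(\xi,B))<\infty$. Put
\[
\iota=\frac1NI(U;(\xi,B)),\qquad\pi_t=\E[\mu_t\,|\,U],\qquad D^2=\sup_{t\le T}\E\,\hel^2(\pi_t,\rho_t).
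\]
No constant below depends on $U$.

We recall F\"ollmer's theorem \cite{Fo,Le}. Suppose a law of $(\xi,B)$ has finite entropy relative to the original one. Then there is an adapted $u$ such that $B-\int u\,ds$ is a Brownian motion under this law, and the entropy equals that of the law of $\xi$ plus $\frac12\E\int_0^T|u|^2ds$.

We apply this to the conditional laws given $U$. In the filtration enlarged by $U$, each $B_i$ then has a drift $u_i$. Let $\pi^i$ be the law of $\xi_i$ given $U,\xi_1,\dots,\xi_{i-1}$, and let $\mathsf u(s)^2=N^{-1}\sum_i\E|u_i(s)|^2$. By the chain rule for entropy, $\hel^2\le H$ and convexity,
\begin{equation}\label{foll}
\int_0^T\mathsf u(s)^2ds\le2\iota,\qquad\E\,\hel^2(\pi_0,\rho_0)\le\frac1N\sum_i\E\,\hel^2(\pi^i,\rho_0)\le\iota.
\end{equation}
Errors will be measured by
\[
\mathsf v(t)=\frac1M+D+\sqrt\iota\Big(1+\frac\eta{\sqrt t}\Big)+\int_0^t\frac{\mathsf u(s)}{\sqrt{t-s}}\,ds.
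\]
By Young's inequality, the last term has norm at most $C\sqrt\iota$ in $L^q(0,T)$ for every $q<\infty$. By H\"older's inequality and $\int_0^t(s(t-s))^{-1/2}ds\le C$, it follows that
\begin{equation}\label{vint}
\int_0^t\frac{\mathsf v(s)}{rR}\,ds\prec\frac1M+D+\sqrt\iota.
\end{equation}

\subsection{Pair correlations}
For $a\ge0$, let $\Gamma(a,\cdot)$ be the radial Schwartz function with Fourier transform $-\widehat V/(1+a\widehat V)$. It solves
\begin{equation}\label{OZ}
\Gamma+V+aV*\Gamma=0.
\end{equation}
For a kernel $K$ and $K_0=(S_{0,t}\otimes S_{0,t})K$, define
\begin{align*}
\gamma_t(x,y)&=\eta^{-d}\,\Gamma\Big(\frac{\rho_t(x)+\rho_t(y)}2,\frac{x-y}\eta\Big),\\
\mathcal C_t(K)&=\int K(x,x)\rho_t(x)\,dx+\iint K\gamma_t\,\rho_t^{\otimes2},\qquad
\mathcal J_t(K)=\iint K_0\,(1+\gamma_0)\,\rho_0^{\otimes2}.
\end{align*}
Both functionals depend only on the symmetric part of $K$. The second one describes an initial layer. If $K$ has amplitude $G$, then \eqref{Ks} and \eqref{mass} give
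\begin{equation}\label{layer}
|\mathcal J_t(K)|\le C(\eta+\sqrt t)^{-d}\la\rho_t,G^2\ra^{1/2}.
\end{equation}
We fix $\kappa=\min\{\beta,1-\beta\}/(20d)$.

\begin{lemma}\label{pair}
Let $K$ be a $U$-measurable kernel whose derivatives are bounded for fixed $N$. Suppose it has a $U$-measurable amplitude $G$ with $N^{-1}\le G\le1$. Put $\mathcal N=(\E\la\rho_t,G^2\ra)^{1/2}+D+\sqrt\iota$. Then
\[
\Big|\E\Big[\la\nu_t^{\otimes2},K\ra-\frac{\mathcal C_t(K)-\mathcal J_t(K)}N\Big]\Big|\prec N^{-\kappa}\,\mathcal N\,\mathsf v(t).
\]
\end{lemma}

\begin{proof}
Put $\sigma_s=\mu_s+\rho_s$. We have $N^{-1}\le G_s\le C$, and \eqref{mass} and \eqref{hell} give
\begin{equation}\label{Gs}
\E\la\sigma_s,G_s^2\ra\le C\mathcal N^2.
\end{equation}
We compare the evolutions of $N^{-1}\mathcal C_s(K_s)$ and $\la\nu_s^{\otimes2},K_s\ra$.

\emph{Step 1: the ansatz.} Let $\mathsf j=\nabla\rho+\rho\nabla V^\eta*\rho$, so that $\partial_s\rho=\diver\mathsf j$ and $\rho\mathcal L^0\phi=\diver(\rho\nabla\phi)-\mathsf j\cdot\nabla\phi$. Put $T_s(x)=(\nabla_x\cdot\nabla_yK_s)(x,x)$ and
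\[
\Theta(x,y)=\gamma_s(x,y)+V^\eta(x-y)+\int V^\eta(x-w)\rho_s(w)\gamma_s(w,y)\,dw.
\]
Write $\mathcal D=\diver_x(\rho_s(x)\nabla_xK_s)$, and let ``sym'' denote the preceding integral with the roles of $x$ and $y$ exchanged. The equation for $K_s$ gives
\begin{align*}
\frac d{ds}\int K_s(x,x)\rho_s&=2\la\rho_s,T_s\ra-\iint\rho_s(y)V^\eta(x-y)\,\mathcal D-\text{sym},\\
\frac d{ds}\iint K_s\gamma_s\rho_s^{\otimes2}&=\iint K_s\partial_s\gamma_s\,\rho_s^{\otimes2}
-\iint\rho_s(y)\big[K_s\,\mathsf j(x)\cdot\nabla_x\gamma_s+(\Theta-V^\eta(x-y))\mathcal D\big]-\text{sym}.
\end{align*}
Hence $\frac d{ds}\mathcal C_s(K_s)=2\la\rho_s,T_s\ra+\iint K_s\mathcal R$, where
\[
\mathcal R=\rho_s^{\otimes2}\partial_s\gamma_s-\mathcal R'(x,y)-\mathcal R'(y,x),\qquad
\mathcal R'=\rho_s(y)\big[\mathsf j(x)\cdot\nabla_x\gamma_s+\diver_x(\rho_s(x)\nabla_x\Theta)\big].
\]

Let $\mathcal K$ be the class of kernels $\eta^{-d}F(x,(x-y)/\eta)$ for which every $\partial_x^\alpha F(x,\cdot)$ stays bounded in the Schwartz space. It is preserved by $\eta\nabla_x$, by $\nabla_x+\nabla_y$ and by exchanging $x$ and $y$. It contains $\gamma_s$ and $\partial_s\gamma_s$. By \eqref{OZ}, $\Theta$ vanishes if all values of $\rho_s$ in it are replaced by $\rho_s(x)$. So $\eta^{-1}\Theta\in\mathcal K$, and $\nabla_x\Theta\in\mathcal K$.

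Thus $\mathcal R$ is a finite sum of terms $b(x)b'(y)\gamma'$ and $b(x)b'(y)\partial_{y_l}\gamma'$, where $\gamma'\in\mathcal K$ and $b,b'$ are components of $\rho_s$, $\nabla\rho_s$ or $\mathsf j$. We integrate by parts in $y$ and use \eqref{Ks} and $\mathcal I(\rho_s)\le C$. This gives
\[
\frac1N\int_0^t\E\Big|\iint K_s\mathcal R\Big|\,ds\le\frac CN\int_0^tR^{-d-1}\,\E\int G_s(\rho_s+|\nabla\rho_s|)\,dx\,ds\prec\frac\eta M\,\mathcal N.
\]
This is acceptable, since $\eta\le N^{-\kappa}$.

\emph{Step 2: It\^o's formula.} Put $\chi^1(x)=\la\nu_s,K_s(x,\cdot)\ra$, $\chi^2(y)=\la\nu_s,K_s(\cdot,y)\ra$ and $\chi=\chi^1+\chi^2$. Then
\[
d\la\nu_s^{\otimes2},K_s\ra=\frac2N\la\mu_s,T_s\ra\,ds-\Q_s(\chi)\,ds+\frac{\sqrt2}N\sum_i\nabla\chi(X_i)\cdot dB_i.
\]
By \eqref{Ks}, \eqref{Gs} and \eqref{hell}, replacing $\mu_s$ by $\rho_s$ in the first term changes its expected integral by at most
\[
\frac{CD\mathcal N}N\int_0^tr^{-1}R^{-d-1}ds\le\frac{CD\mathcal N}M.
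\]
It remains to estimate the cubic term, the drift of $B$ and the initial value.

Let $\ell=N^{-2\kappa}\eta$, $n=[\nu_s]_\ell$ and $\lambda=N^{d\kappa}M^{-1/2}$. By the choice of $\kappa$, we have $\lambda^{1/2}\le N^{-\kappa}$ and $\lambda^{5/2}\le N^{-\kappa}/M$. Lemma \ref{apriori} gives
\begin{equation}\label{good}
\|n\|_5+\|n\|_\infty\prec\lambda,\qquad\|[\nu_s]_\eta\|_\infty\prec M^{-1/2},\qquad\|\omega_R*\sigma_s\|_\infty\prec1.
\end{equation}
The exceptional events can be ignored in the expectations below. Indeed, $|\chi|+r|\nabla\chi|+|\nabla\Phi_s|\le N^C$ always, while $\mathcal N\ge N^{-1}$ and $\mathsf v\ge N^{-1}$.

Call the time $s$ \emph{far} if $r\ge N^{-\kappa}\eta$, and \emph{near} otherwise. Put $\underline G(z)=\inf_{B(z,\ell)}G_s$, so that
\begin{equation}\label{nG}
n(z)\underline G(z)^2\le\ell^{-d}\int_{B(z,\ell)}G_s^2\,d\sigma_s.
\end{equation}
Suppose that $F\ge0$ satisfies $F(y)\le CF(x)\la(x-y)/\eta\ra^{2d+2}$. Then Lemma \ref{taylor}(i) and \eqref{loc} show that
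\begin{equation}\label{env}
|\partial^\alpha f|\le C(N^{-\kappa}\eta)^{-|\alpha|}G_sF\ \text{ for all }\alpha\qquad\Longrightarrow\qquad|\la\nu_s,f\ra|\le C\int n\underline GF.
\end{equation}

By \eqref{Ks} and \eqref{loc},
\begin{equation}\label{chi1}
|\partial^\alpha\chi^1|\le Cr^{-|\alpha|}G_s\,(\omega_R*n),\qquad|\partial^\alpha\chi^1|\prec r^{-|\alpha|}G_sM^{-1/2}.
\end{equation}
Put $\theta=N^{-\kappa}$ at far times and $\theta=1$ at near times. Then
\begin{equation}\label{chi2}
|\chi^2|^2+R^2|\nabla\chi^2|^2\prec\theta^2\,\omega_R*(G_s^2\sigma_s).
\end{equation}
At near times this follows from $|\nu_s|\le\sigma_s$, Cauchy--Schwarz and \eqref{good}. At far times use \eqref{env} with $F=\omega_R(\cdot-y)$, and then Cauchy--Schwarz, \eqref{nG} and $\|n\|_\infty\prec N^{-2\kappa}$.

\emph{Step 3: the cubic term.} We write $\Q_s(\chi^2)=\int\Q_s(K_s(x,\cdot))\,\nu_s(dx)$. The integrand and its $x$-derivatives are estimated by \eqref{Ks} and \eqref{Qbump}.

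At near times we use $|\nu_s|\le\sigma_s$ in the variable $x$, and the second bound in \eqref{good} in the other two variables. This gives
\[
|\Q_s(\chi^1)|+|\Q_s(\chi^2)|\prec\frac{\la\sigma_s,G_s\ra}{r\eta M}.
\]
The integral of $(r\eta)^{-1}$ over the near times is at most $2N^{-\kappa}$.

At far times we represent $\Q_s(\chi^1)$ by the kernel of Lemma \ref{taylor}(ii), using the first bound in \eqref{chi1}, and apply \eqref{loc} in its second variable. For both terms we then apply \eqref{env} in $x$, with
\[
F=(\omega_R*n)(\omega_\eta*n)+\omega_R*\big(n\,(\omega_\eta*n)\big).
\]
H\"older's and Young's inequalities give $\int nF^2\le C\|n\|_5^5$. So by \eqref{nG},
\[
|\Q_s(\chi)|\prec\frac1{rR}\int n\underline GF\le\frac C{rR}\la\sigma_s,G_s^2\ra^{1/2}\|n\|_5^{5/2}\prec\frac{N^{-\kappa}}{rR\,M}\la\sigma_s,G_s^2\ra^{1/2}.
\]
Altogether $\int_0^t\E|\Q_s(\chi)|\,ds\prec N^{-\kappa}\mathcal N/M$.

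\emph{Step 4: the drift.} By Cauchy--Schwarz, \eqref{chi1}, \eqref{chi2} and \eqref{good}, the expectation of the $dB$-integral is bounded by
\[
C\int_0^t\mathsf u(s)\big(\E\la\mu_s,|\nabla\chi|^2\ra\big)^{1/2}ds
\prec\mathcal N\Big(N^{-\kappa}\int_0^t\frac{\mathsf u(s)}r\,ds+\frac1\eta\int_{\rm near}\mathsf u(s)\,ds\Big).
\]
By \eqref{foll}, the last term in the bracket is at most $CN^{-\kappa}\sqrt\iota$.

\emph{Step 5: the initial value.} Define $\chi^{(i)}$ like $\chi$ at $s=0$, with $\nu^{(i)}$ in place of $\nu_0$. Let $f(x)=\la(\delta_x-\rho_0)^{\otimes2},K_0\ra$. Adding the particles one at a time gives
\[
\E\la\nu_0^{\otimes2},K_0\ra=\frac1N\E\la\pi_0,f\ra+\frac1N\sum_i\E\la\pi^i-\rho_0,\chi^{(i)}\ra.
\]
Here $\la\rho_0,f\ra=\mathcal C_0(K_0)-\mathcal J_t(K)$. Since $|f|\le C\eta^{-d}(G_0+\la\rho_0,G_0\ra)$, replacing $\pi_0$ by $\rho_0$ costs at most $CD\mathcal N/M$.

As $|\nu^{(i)}|\le\sigma_0$, the bounds \eqref{chi1} and \eqref{chi2} apply to $\chi^{(i)}$. They give $\|\chi^{(i)}\|_\infty\prec\theta$ and $\E\la\rho_0,(\chi^{(i)})^2\ra\prec\theta^2\mathcal N^2$. By \eqref{hell} and \eqref{foll}, the last term above is $\prec\theta(\sqrt\iota\,\mathcal N+\iota)\le2\theta\sqrt\iota\,\mathcal N$. Finally, $\theta\le N^{-\kappa}(1+\eta/\sqrt t)$ at $s=0$.
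\end{proof}

We mostly use Lemma \ref{pair} in the following form. Its first term loses no power of $N$.

\begin{lemma}\label{flux}
Let $G$ and $\mathcal N$ be as in Lemma \ref{pair}. Let $\phi$ be $U$-measurable with $|\partial^\alpha\phi|\le CL^{-|\alpha|}G$ for $|\alpha|\ge1$. Then
\[
|\E\Q_t(\phi)|\le\frac C{M\sqrt t}\big(\E\la\rho_t,|\nabla\phi|^2\ra\big)^{1/2}+\frac{CN^{-\kappa/2}}{L(L+\eta)}\,\mathcal N\,\mathsf v(t).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{pair} to a multiple of the kernel $K^\phi$ from Lemma \ref{taylor}, with $\delta=\kappa/4$. The error is the second term. In $\mathcal C_t$ and $\mathcal J_t$ we may return to $K=\nabla\phi(x)\cdot\nabla V^\eta(x-y)$, which has amplitude $|\nabla\phi|/\eta$. Then \eqref{layer} bounds $N^{-1}\E|\mathcal J_t(K)|$ by the first term. Moreover $K(x,x)=0$, and
\[
\int\nabla V^\eta(x-y)\gamma_t(x,y)\rho_t(y)\,dy=O(\eta^{-d}),
\]
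because the integrand becomes odd when $\rho_t(y)$ is replaced by $\rho_t(x)$. Hence $N^{-1}|\mathcal C_t(K)|\le CM^{-1}\la\rho_t,|\nabla\phi|\ra$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We first show that the one-particle law is stable under conditioning.

\begin{lemma}\label{stab}
For every $U$ as in Section \ref{sec:cond}, we have $D^2\le C(M^{-2}+\iota)$.
\end{lemma}

\begin{proof}
Time zero is covered by \eqref{foll}. Fix $t>0$, and let $\psi=\psi_{\pi_t,\rho_t}$ be the $U$-measurable function from \eqref{opt}. Put $\phi_s=P_{s,t}\psi$. Let $\varphi^1_s$ be the function \eqref{corr} with $b=1-\phi$, and set
\[
\varphi=\phi-\tfrac12\phi^2+\varphi^1.
\]
Since $(\partial_s+\mathcal L_s^0)\phi^2=2|\nabla\phi|^2$, we have
\begin{equation}\label{diss}
(\partial_s+\mathcal L_s)\varphi=-|\nabla\phi|^2,\qquad\int_0^t\la\rho_s,|\nabla\phi_s|^2\ra\,ds\le\tfrac12\la\rho_t,\psi^2\ra.
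\end{equation}
Therefore \eqref{ito} and \eqref{opt} give
\begin{multline}\label{master}
\tfrac12\E\,\hel^2(\pi_t,\rho_t)+\int_0^t\E\la\mu_s,|\nabla\phi_s|^2\ra\,ds\\
\le\E\la\pi_0-\rho_0,\varphi_0\ra+\int_0^t|\E\Q_s(\varphi_s)|\,ds+2\sqrt\iota\Big(\int_0^t\E\la\mu_s,|\nabla\varphi_s|^2\ra\,ds\Big)^{1/2}.
\end{multline}
As $\psi$ is only measurable, we work on $[0,t']$ and let $t'\uparrow t$ after the absorption below. In this limit $\varphi^1_{t'}\to0$ uniformly. Also $\phi_{t'}(X_i(t'))\to\psi(X_i(t))$ almost surely, by martingale convergence for the diffusion generated by $\mathcal L^0$ and absolute continuity of the conditional path laws.

By \eqref{grad}, $|\partial^\alpha\varphi_s|\le Cr^{-|\alpha|}(\mathcal P_{s,t}\psi^2)^{1/2}$. By \eqref{mass} and \eqref{opt}, $\E\la\rho_s,\mathcal P_{s,t}\psi^2\ra\le CD^2$. So \eqref{foll} and \eqref{hell} bound the first term on the right of \eqref{master} by $CD\sqrt\iota$.

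For the second term, apply Lemma \ref{flux} at time $s$, with $L=r$ and $G=\max\{N^{-1},c(\mathcal P_{s,t}\psi^2)^{1/2}\}$. Together with \eqref{vint} it gives
\[
\int_0^t|\E\Q_s(\varphi_s)|\,ds\le\frac{CD}M\int_0^t\frac{ds}{\sqrt{s(t-s)}}+CN^{-\kappa/4}\big(M^{-1}+D+\sqrt\iota\big)^2.
\]

For the third term we have $|\nabla\varphi|\le2|\nabla\phi|+|\nabla\varphi^1|$. The part with $\nabla\phi$ is absorbed by the left-hand side of \eqref{master}, at a cost $C\iota$. The function $\varphi^1$ vanishes at time $t$ and solves
\[
(\partial_s+\mathcal L_s)\varphi^1=-V^\eta*\diver\big((1-\phi)\rho\nabla\phi\big).
\]
The $L^2$ energy estimate behind \eqref{garding}, together with \eqref{diss}, gives
\[
\int_0^t\la\rho_s,|\nabla\varphi^1_s|^2\ra\,ds\le C\int_0^t\|\rho_s\nabla\phi_s\|_2^2\,ds\le C\la\rho_t,\psi^2\ra.
\]
By \eqref{grad}, \eqref{loc} and Lemma \ref{apriori}, $|\la\nu_s,|\nabla\varphi^1_s|^2\ra|\prec M^{-1/2}R^{-2}\la\rho_t,\psi^2\ra$. Hence
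\[
\int_0^t\E\la\mu_s,|\nabla\varphi_s^1|^2\ra\,ds\le C(D^2+N^{-2}).
\]

Taking the supremum over $t$ in \eqref{master}, we obtain
\[
D^2\le CD(M^{-1}+\sqrt\iota)+C(M^{-2}+\iota)+CN^{-\kappa/4}D^2.
\]
Since $D^2\le2$ is finite, the claim follows.
\end{proof}

Next we estimate the entropy of the whole system. Since $\rho_0$ may vanish, we perturb the reference density slightly.

\begin{lemma}\label{global}
There are probability densities $q_t$ such that $H(\rho_N(t)|q_t^{\otimes N})\le CN/M$ for $t\le T$.
\end{lemma}

\begin{proof}
Let $g$ be the probability density proportional to $\omega_1*\sum_{|\alpha|\le d+1}|\partial^\alpha\rho_0|$. Then $\rho_0\le Cg$, $|\nabla g|\le Cg$ and $g(x)\le C\la x-z\ra^{d+1}g(z)$. Put
\[
q_0=(1-N^{-10})\rho_0+N^{-10}g,\qquad q_s=\int q_0(x)p_{0,s}(x,\cdot)\,dx.
\]
By Lemma \ref{prop}(i) we have $q_s\ge cN^{-10}g$, $q_s\ge\rho_s/2$, $\mathcal I(q_s)\le C$, and
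\[
|\partial^\alpha q_s(z)|\le Cs^{-|\alpha|/2}\int\mathsf p_s(x-z)\la(x-z)/\sqrt s\ra^{|\alpha|}q_0(x)\,dx.
\]
Split this integral at $|x-z|=N^{\kappa/8}\sqrt s$. The outer part is at most $CN^{-10}g(z)\le Cq_s(z)$. Hence $|\partial^\alpha q_s|\le CL^{-|\alpha|}q_s$ with $L=N^{-\kappa/8}\sqrt s$. So $\phi_s=\log q_s+V^\eta*\rho_s$ satisfies
\begin{equation}\label{logq}
|\partial^\alpha\phi_s|\le CL^{-|\alpha|}\quad(|\alpha|\ge1),\qquad\la\rho_s,|\nabla\phi_s|^2\ra\le C.
\end{equation}

We now differentiate the modulated free energy, as in \cite{BJW}. The computation is legitimate: for fixed $N$ the drifts are bounded with all derivatives, and the initial Fisher informations are finite. Let $f=\rho_N/q^{\otimes N}$ and $\mathcal E=\frac12\la\nu,\Phi\ra\ge0$, so that $\nabla_{x_i}\mathcal E=N^{-1}\nabla\Phi(x_i)$. With $\mathsf j=\rho\nabla\phi+\rho\nabla\log(\rho/q)$ as before,
\begin{align*}
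\frac d{ds}\frac{H(\rho_N|q^{\otimes N})}N&=-\frac1N\sum_i\E\,\nabla_i\log f\cdot\big(\nabla_i\log f+\nabla\Phi(X_i)\big),\\
\frac d{ds}\E\mathcal E&=\E\int\mathsf j\cdot\nabla\Phi-\frac1N\sum_i\E\,\nabla\Phi(X_i)\cdot\big(\nabla_i\log f+\nabla\Phi(X_i)+\nabla\phi(X_i)\big).
\end{align*}
Adding the two lines and dropping a negative square, we get
\[
\frac d{ds}\Big(\frac{H(\rho_N|q^{\otimes N})}N+\E\mathcal E\Big)\le-\E\Q_s(\phi_s)+\E\int\rho_s\nabla\log\frac{\rho_s}{q_s}\cdot\nabla\Phi_s.
\]

At time zero the bracket is at most $2N^{-10}+V(0)/M$. The densities $\rho$ and $q$ solve the same linear equation, so $\int_0^T\!\int\rho|\nabla\log(\rho/q)|^2\le H(\rho_0|q_0)\le2N^{-10}$. As $|\nabla\Phi|\le CN^2$, the last term contributes $O(N^{-3})$.

Finally we apply Lemma \ref{flux} with constant $U$ and $G=1$. Then $\mathsf v\le C/M$ by Lemma \ref{stab}, and \eqref{logq} gives
\[
\int_0^T|\E\Q_s(\phi_s)|\,ds\le\frac CM\big(1+N^{-\kappa/4}\log N\big).\qedhere
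\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Fix $t$ and omit it from the notation. Let $n=\lfloor N/2\rfloor$ and $0\le j\le n$. Put $Y=(X_1,\dots,X_j)$ and $Z=(X_{n+1},\dots,X_N)$. Given $Z$, the law of $(X_1,\dots,X_n)$ is symmetric. By \eqref{super} and Lemma \ref{global},
\begin{align*}
I(Y;Z)\le\E H\big({\rm Law}(Y|Z)\,\big|\,q^{\otimes j}\big)&\le\frac{2j}n\,\E H\big({\rm Law}(X_1,\dots,X_n|Z)\,\big|\,q^{\otimes n}\big)\\
&\le\frac{2j}nH(\rho_N|q^{\otimes N})\le\frac{Cj}M.
\end{align*}

Sample $U$ from ${\rm Law}(Y|Z)$, independently of $(\xi,B)$ given $Z$. Then $(U,Z)$ has the law of $(Y,Z)$, and $N\iota=I(Y;Z)\le Cj/M$. Given $U$, the $X_i$ with $i\le n$ have a common law $\pi'$, and those with $i>n$ have a common law $\pi''$. The density $\pi=\E[\mu|U]$ is a convex combination of the two.

We compare $\pi'$ and $\pi''$. For a bounded deterministic $f$, put $d_i=f(X_{n+i})-f(X_i)$ for $i\le n$. By exchangeability, the law of $(d_i)$ is invariant under all sign changes. Since $\cosh x\le e^{x^2/2}$, we have $\E\exp\sum_i(d_i-d_i^2/2)\le1$. The Donsker--Varadhan inequality then gives $\sum_i\E(d_i-d_i^2/2)\le N\iota$, also when $f$ depends on $U$. With $f=\frac12\psi_{\pi'',\pi'}$ and \eqref{opt}, this yields
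\[
\frac n4\,\E\,\hel^2(\pi',\pi'')\le N\iota.
\]

By convexity $\hel(\pi'',\pi)\le\hel(\pi'',\pi')$, and Lemma \ref{stab} bounds $\E\hel^2(\pi,\rho)$. By exchangeability, $\pi''$ has the same distribution as ${\rm Law}(X_{j+1}|Y)$. Hence
\begin{equation}\label{cond}
\E\,\hel^2\big({\rm Law}(X_{j+1}|X_1,\dots,X_j),\rho\big)\le C\Big(\frac1{M^2}+\frac j{NM}\Big).
\end{equation}
Lemma \ref{chain} now gives
\begin{equation}\label{hk}
\hel^2(\rho_{N,k},\rho^{\otimes k})\le C\Big(\frac k{M^2}+\frac{k^2}{NM}\Big)
\end{equation}
for $k\le n$. For $k>n$ this bound is trivial, because $k^2/(NM)\ge1/4$. By Lemma \ref{pde}, $\hel^2(\rho^{\otimes k},\rb^{\otimes k})\le kH(\rho|\rb)\le Ck\eta^4$. Thus $\hel(\rho_{N,k},\rb^{\otimes k})\le C\eps_k$, and \eqref{hell} finishes the proof.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We begin with one particle. The errors of order $\eta^2$ and $1/M$ both slow down the spreading of mass, so they cannot cancel.

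\begin{lemma}\label{low1}
We have $\sup_{t\le T}\|\rho_{N,1}(t)-\rb_t\|_1\ge c(\eta^2+1/M)$.
\end{lemma}

\begin{proof}
Let $w=\rho_{N,1}-\rb$ and fix $\varphi\in C_c^\infty(\R^d)$. Put
\[
K(x,y)=\tfrac12(\nabla\varphi(x)-\nabla\varphi(y))\cdot\nabla V^\eta(x-y),\qquad\mathcal B(f,f')=\la f\otimes f',K\ra.
\]
The kernel $K$ has amplitude $1$, and $|\mathcal B(f,f')|\le C\|f\|_\infty\|f'\|_1$. We have
\begin{align*}
\frac d{ds}\la w,\varphi\ra&=\la w,\Delta\varphi\ra-\E\mathcal B(\mu,\mu)+\int\rb\,\nabla\varphi\cdot\nabla\rb,\\
\E\mathcal B(\mu,\mu)&=\mathcal B(\rb,\rb)+2\mathcal B(\rb,w)+\E\mathcal B(\nu,\nu)+\mathcal B(\rho-\rb,2\rho_{N,1}-\rho-\rb).
\end{align*}
The last term is $o(\eta^2)$, by Lemma \ref{pde} and the upper bound. With $c_V=\frac1{2d}\int|x|^2V>0$, Taylor's formula gives
\[
\mathcal B(\rb,\rb)=\int\rb\,\nabla\varphi\cdot\nabla\big(\rb+c_V\eta^2\Delta\rb\big)+O(\eta^4).
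\]
Apply Lemma \ref{pair} with constant $U$, together with Lemma \ref{stab} and \eqref{layer}. By radial symmetry,
\[
M\int_0^T\E\mathcal B(\nu_s,\nu_s)\,ds\longrightarrow\int_0^T\!\!\int\Delta\varphi\,\Pi(\rb),\qquad\Pi(a):=\frac{a^2}{2d}\int\big(x\cdot\nabla V(x)\big)\Gamma(a,x)\,dx.
\]
The Fourier transform of $x\cdot\nabla V$ is $-d\widehat V-\xi\cdot\nabla\widehat V$. Plancherel's formula and an integration by parts give
\[
\Pi(a)=\frac12\int\Big(\log(1+a\widehat V)-\frac{a\widehat V}{1+a\widehat V}\Big)\frac{d\xi}{(2\pi)^d},
\]
so $0<\Pi(a)\le Ca^2$ for $a>0$. Since $w(0)=0$, we arrive at
\[
C_\varphi\sup_{t\le T}\|w\|_1\ge c_V\eta^2\int_0^T\!\!\int\rb\,\nabla\varphi\cdot\nabla\Delta\rb+\frac1M\int_0^T\!\!\int\Delta\varphi\,\Pi(\rb)-o\Big(\eta^2+\frac1M\Big).
\]

It remains to choose $\varphi$ so that both integrals are positive. Integration by parts gives
\[
\int\rb\,\nabla\varphi\cdot\nabla\Delta\rb=\int\Big(\nabla\rb\cdot D^2\varphi\,\nabla\rb-\big(\rb\Delta\rb+\tfrac12|\nabla\rb|^2\big)\Delta\varphi\Big).
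\]
Let $\varphi$ be a cut-off of $|x|^2/2$ at a large radius. As the radius grows, $D^2\varphi$ converges boundedly to the identity. The two integrals then tend to $(1+\frac d2)\iint|\nabla\rb|^2>0$ and $d\iint\Pi(\rb)>0$.
\end{proof}

\begin{lemma}[Linear statistic]\label{low2}
For every $A\ge1$ there is $c>0$ with the following property. If $\eps_k\le c$ and $\eps_k\le A\sqrt k(\eta^2+1/M)$, then $\sup_{t\le T}\|\rho_{N,k}-\rb^{\otimes k}\|_1\ge c\,\eps_k$.
\end{lemma}

\begin{proof}
We may assume $\eps_k\le1$, so that $k\le\sqrt{NM}\le N/2$. Choose $t$ by Lemma \ref{low1}. Let $P=\rho_{N,k}(t)$, $Q=\rb_t^{\otimes k}$, $\psi={\rm sign}(\rb_t-\rho_{N,1}(t))$ and
\[
Z=k^{-1/2}\sum_{i\le k}\big(\psi(x_i)-\la\rb_t,\psi\ra\big).
\]
Then $\E_QZ-\E_PZ\ge c'\eps_k/A$, $\E_QZ^4\le C$ and $\hel(P,Q)\le C\eps_k$.

Under $P$, let $Z=Z'+Z''$ be the Doob decomposition in the index $i$. The martingale part satisfies $\E_PZ'^4\le C$. By \eqref{cond} and Lemma \ref{pde}, the predictable part satisfies $\|Z''\|_{L^2(P)}\le C\eps_k$. Lemma \ref{trunc} gives
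\[
L\|P-Q\|_1\ge\eps_k\big(c'/A-C/L-C\eps_k\big).
\]
Take $L$ large and then $c$ small.
\end{proof}

\begin{lemma}[Quadratic statistic]\label{low3}
There is $c>0$ with the following property. If $k\ge\eta^{-d}$ and $\eps:=k/\sqrt{NM}\le c$, then $\|\rho_{N,k}(T)-\rho_T^{\otimes k}\|_1\ge c\,\eps$.
\end{lemma}

\begin{proof}
We work at time $T$ and assume $\eps\le1$. Let $\theta_1,\dots,\theta_N$ be independent Bernoulli variables with mean $p=k/(2N)$, independent of $X$. Let $P$ and $Q$ be the laws of $(\theta_i,\theta_iX_i)_{i\le N}$ when $X$ has law $\rho_N$ and $\rho^{\otimes N}$ respectively. Conditioning on $\theta$, and using \eqref{hk}, $k\ge\eta^{-d}$ and Chernoff's bound, we find
\[
\hel(P,Q)\le C\eps,\qquad\|P-Q\|_1\le\|\rho_{N,k}-\rho^{\otimes k}\|_1+2e^{-k/6}.
\]
Since $e^{-k/6}=o(\eps)$, it suffices to bound $\|P-Q\|_1$ from below. Put
\[
\bar K(x,y)=\la\delta_x-\rho,V^\eta*(\delta_y-\rho)\ra,\qquad a_{ij}=\frac{\eta^{d/2}}k\bar K(X_i,X_j),\qquad Z=\sum_{i\ne j}a_{ij}\theta_i\theta_j.
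\]
Then $\E_QZ=0$, and
\begin{equation}\label{offdiag}
\frac1{N^2}\sum_{i\ne j}\bar K(X_i,X_j)=\la\nu,V^\eta*\nu\ra-\frac{V(0)}M+O\Big(\frac1N\Big).
\end{equation}
Apply Lemma \ref{pair} with $K=V^\eta(x-y)$ and constant $U$. Under $\rho_N$, the expectation of \eqref{offdiag} is
\[
-\frac1M\iint\frac{\rho(x)^2\,\widehat V(\xi)^2}{1+\rho(x)\widehat V(\xi)}\,\frac{dx\,d\xi}{(2\pi)^d}+o\Big(\frac1M\Big).
\]
As $k\eta^{d/2}/M=\eps$, this shows $\E_PZ\le-c'\eps$.

We turn to the tails. Under $P$, insert $\theta_i=p+\bar\theta_i$ and write $Z=Z_0+Z_1+Z_2$ according to the degree in $\bar\theta$. Since $\widehat V\ge0$, \eqref{offdiag} gives $Z_0\ge-C\eps$. The coefficient of $\bar\theta_i$ in $Z_1$ is $\eta^{d/2}(\Phi(X_i)-\la\rho,\Phi\ra+O(1/M))$. So Lemma \ref{apriori} gives $\E Z_1^2\prec k/N\le\eta^{d/2}$.

For $Z_2$ we use $|\bar K(x,y)|\le V^\eta(x-y)+C$ and Lemma \ref{apriori}. Outside a negligible event,
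\[
\max_{i,j}|a_{ij}|\le\frac C{k\eta^{d/2}}\le C,\qquad\max_i\,p\sum_j|a_{ij}|\le C\eta^{d/2}.
\]
Expand $\E[Z_2^4|X]$ as a sum over multigraphs with four edges and no loops. Only graphs with all degrees at least two contribute, and each vertex gives a factor at most $p$. In each component choose a rooted spanning tree. Summing over the root gives $pN\le k$. Each tree edge gives $C\eta^{d/2}$, and each other edge gives $C/(k\eta^{d/2})$. There is at least one edge of each kind, so $\E Z_2^4\le C$.

The same count gives $\E_QZ^4\le C$, because $\la\rho,\bar K(x,\cdot)\ra=0$ and $\la\rho,|\bar K(x,\cdot)|\ra\le C$. Lemma \ref{trunc} now yields
\[
L\|P-Q\|_1\ge\eps\big(c'-C/L-C\eps-o(1)\big).
\]
Take $L$ large and then $c$ small.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Fix a large $A$, and suppose first that $\eps_k\le c_0$ with $c_0$ small. If $\eps_k\le A\sqrt k(\eta^2+1/M)$, use Lemma \ref{low2}. Otherwise $k/\sqrt{NM}\ge\eps_k/2\ge\sqrt k/M$, so $k\ge\eta^{-d}$. Then Lemmas \ref{low3} and \ref{pde} give
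\[
\|\rho_{N,k}(T)-\rb_T^{\otimes k}\|_1\ge\tfrac c2\eps_k-C\sqrt k\,\eta^2\ge\big(\tfrac c2-\tfrac CA\big)\eps_k,
\]
which suffices for large $A$.

If $\eps_k>c_0$, let $k'<k$ be the largest index with $\eps_{k'}\le c_0$. It exists because $\eps_1\to0$. We have $\eps_{k'}\ge\eps_{k'+1}/2\ge c_0/2$, and the $L^1$-distance is non-decreasing in $k$. This completes the proof.
\end{proof}

\appendix
\section{Useful inequalities}

Let $p,q$ be probability densities and $\hel=\hel(p,q)$. The function $\hel^2$ is jointly convex, and $\hel^2\le H(p|q)$. From Cauchy--Schwarz and $p\le2q+2(\sqrt p-\sqrt q)^2$ we get
\begin{equation}\label{hell}
\begin{gathered}
\|p-q\|_1\le2\hel,\qquad\la p-q,f\ra^2\le2\hel^2\la p+q,f^2\ra,\\
\la p,f^2\ra\le2\la q,f^2\ra+2\hel^2\|f\|_\infty^2.
\end{gathered}
\end{equation}
The function $\psi_{p,q}=(\sqrt p-\sqrt q)/(\sqrt p+\sqrt q)$, with $0/0=0$, satisfies
\begin{equation}\label{opt}
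|\psi_{p,q}|\le1,\qquad\la p-q,\psi_{p,q}\ra=\hel^2,\qquad\la p+q,\psi_{p,q}^2\ra\le\hel^2.
\end{equation}
For a symmetric density $F$ on $\R^{dn}$ with marginals $F_j$, super-additivity of the entropy \cite[Appendix]{CHH} gives
\begin{equation}\label{super}
H(F_j|q^{\otimes j})\le\frac{2j}nH(F|q^{\otimes n}).
\end{equation}

The next inequality is known, see \cite{Ja}. We include a short proof.

\begin{lemma}[Chain rule for the Hellinger distance]\label{chain}
Let $P$ be a probability density on $\R^{dk}$, and let $p_j$ be the conditional density of $x_j$ given $x_1,\dots,x_{j-1}$. Then
\[
\hel^2(P,q^{\otimes k})\le9\sum_{j\le k}\E_P\hel^2(p_j,q).
\]
\end{lemma}

\begin{proof}
Put $y_j=(q(x_j)/p_j(x_j))^{1/2}$ and $Y_j=y_1\cdots y_j$. Let $f(y)=\frac4{1+y}-2$, so that $f(y)\ge1-y$ and $f(1)=0$. Then $\hel^2(P,q^{\otimes k})=2\E_P(1-Y_k)\le2\E_Pf(Y_k)$. For $Y,y\ge0$,
\[
f(Yy)-f(Y)=\frac{4Y}{(1+Y)^2}(1-y)+\frac{4Y^2(1-y)^2}{(1+Y)^2(1+Yy)}.
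\]
Given $x_1,\dots,x_{j-1}$, the variable $1-y_j$ has mean $\frac12\hel^2(p_j,q)$ and second moment at most $\hel^2(p_j,q)$. So $\E_P(f(Y_j)-f(Y_{j-1}))\le\frac92\E_P\hel^2(p_j,q)$. Sum over $j$.
\end{proof}

\begin{lemma}[Truncation]\label{trunc}
For probability measures $P,Q$, a function $Z\in L^2(P+Q)$ and $L>0$,
\[
L\|P-Q\|_1\ge\E_QZ-\E_PZ-2\hel(P,Q)\big(\|(Z-L)_+\|_{L^2(Q)}+\|(-Z-L)_+\|_{L^2(P)}\big).
\]
Moreover, $\|(|Z|-L)_+\|_{L^2}\le\|Z\|_{L^4}^2/L$ under any probability measure.
\end{lemma}

\begin{proof}
Test $Q-P$ against $Z-(Z-L)_++(-Z-L)_+$, which is bounded by $L$. For $f\ge0$, the inequality $(q-p)_+\le2\sqrt q\,|\sqrt q-\sqrt p|$ gives $\E_Qf-\E_Pf\le2\hel(P,Q)\|f\|_{L^2(Q)}$. The same holds with $P$ and $Q$ exchanged. The last assertion follows from $(|Z|-L)_+\le Z^2/L$.
\end{proof}

\end{document}
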